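\documentclass[10pt]{amsart}
\usepackage{latexsym, amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\cone}{{\mathcal C}}
\newcommand{\good}{{\bar\partial}}
\newcommand{\half}{{|D_t|^{1/2}}}
\newcommand{\inv}{{\Box^{-1}}}

\begin{document}
\title[Null form wave equations above rough surfaces]
{Global existence of null-form wave equations above rough surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that quasilinear systems of wave equations in three space dimensions which satisfy the null condition have global small solutions above an unbounded rough surface, with Dirichlet boundary conditions. The surface may be the graph of any function that is bounded together with its derivatives. It need not be small, periodic, or asymptotically flat, and vertical walls, which can trap rays, are also allowed. The solutions have bounded high order energy and are asymptotically free. In the proof, at most one homogeneous vector field is ever applied to the solution.
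\end{abstract}

\maketitle

\section{Introduction}

Starting from the work of Metcalfe and Sogge \cite{MS} on compact star-shaped obstacles, we prove global existence for quasilinear wave equations satisfying the null condition when the obstacle is an infinite, uneven ground. The model domain is $\{x_3>\varphi(x_1,x_2)\}$, where $\varphi$ is an arbitrary function that is bounded together with all of its derivatives. Following the usage of scattering theory, we call such a boundary a rough surface. The word refers to the absence of any structure at infinity, and not to a lack of smoothness.

Without a boundary, the result is the theorem of Christodoulou \cite{Chr} and Klainerman \cite{K}. It was carried over to star-shaped obstacles by Keel, Smith, and Sogge \cite{KSS}, and to obstacles with exponential decay of local energy, allowing a loss of regularity, by Metcalfe and Sogge \cite{MS1} and Metcalfe, Nakamura, and Sogge \cite{MNS}. Other proofs are given in \cite{MS}, by Katayama and Kubo \cite{KK}, and by Lindblad, Nakamura, and Sogge \cite{LNS}. For recent work on planar exterior domains see \cite{HY, HYY}, and for asymptotically flat space-times with trapping see Hintz \cite{Hi}. In all of these works the outgoing wave front eventually leaves the perturbation behind. Unbounded boundaries have been treated when a symmetry is available, as for the waveguides of \cite{MSS}. Rough surfaces have an extensive linear, time-harmonic theory, for which we refer to Chandler-Wilde and Monk \cite{CM} and Chandler-Wilde and Elschner \cite{CE}. We know of no earlier global existence theorem under the null condition in this geometry.

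The difficulty is that the wave front stays in contact with the boundary, and is scattered by it, for all time. Outside of a compact obstacle, the rotations and $r\partial_r$ have bounded coefficients near the boundary. In \cite{MS} they are cut off there, and the commutators are absorbed by a Keel-Smith-Sogge estimate. Above a rough surface, the normal components of the homogeneous vector fields have size $t$ where the front meets the ground, and they have no sign. Even for a flat ground, the $L^2$ norm of a typical solution in a unit layer along the boundary, over $T\le t\le 2T$, is no smaller than $1/T$. Thus one can hope to afford one such vector field, but not two. In particular, the usual route to the sharp $O(1/t)$ decay, on which the high order energy estimates in \cite{MS} rest, is closed.

Our proof closes with a single vector field, and it has three main steps. First, we show that the nonlinear solution decays in the layer at nearly the rate $1/T$. To do so, we use the vertical boost $t\partial_3+x_3\partial_t$ and measure the nonlinearity in a norm that is $L^1$ in the vertical variable. The waves that the ground sends back to itself are shown to be of lower order. Second, we estimate the null forms in this anisotropic norm with a gain of a fixed power of $T$. Here the solution is split according to the time at which it was emitted. The parts emitted somewhat later than $\sqrt T$ disperse horizontally, while the earlier parts lie in a thin shell and are nearly constant along outgoing rays. The gain pays for all losses of derivatives. Third, we bound the high order energy by commuting only with $\partial_t$.

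Several ingredients come from earlier work. The vertical multiplier in Lemma \ref{layer} is a time-dependent form of the Rellich identity used in \cite{CM}, and our geometric hypothesis is taken from that paper. The commutator argument of Lemma \ref{comm} has a time-harmonic counterpart, for spatial weights, in \cite{CE}. Passing from local energy estimates to Strichartz estimates by means of a cutoff is due to Smith and Sogge \cite{SS}, and the decomposition in Lemma \ref{dipole} is a simple version of that of Christ and Kiselev \cite{CK}. We use the conformal multiplier of Morawetz \cite{M} and the space-time estimates for tangential derivatives of Alinhac \cite{A, A2} and Lindblad and Rodnianski \cite{LR}. See Facci and Metcalfe \cite{FM} for a related use of weighted estimates of this kind.

Let us now state the result. We write $x=(y,z)\in\R^2\times\R$. The obstacle is a closed set $\K\subset\R^3$ whose boundary lies between two horizontal planes, and $\D=\R^3\backslash\K$. After scaling and translating, we have
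\begin{equation}\label{i.1}
\{z\le -1\}\subset\K\subset\{z<0\}.
\end{equation}
We assume that $\K$ has no overhangs:
\begin{equation}\label{i.2}
(y,z)\in\K\ \text{ and }\ z'<z\quad\Longrightarrow\quad (y,z')\in\K .
\end{equation}
We also assume that $\partial\K$ is uniformly smooth. This means that in every ball of some fixed radius centered on $\partial\K$, the set $\K$ is, after a rotation, the region below the graph of a smooth function, each derivative of which is bounded independently of the ball. Vertical walls are permitted, so the ground may contain infinitely many pits that trap horizontal rays.

With $\Box=\partial_t^2-\Delta$, $u=(u^1,\dots,u^D)$, and $u'=(\partial_tu,\nabla_xu)$, we consider
\begin{equation}\label{i.3}
\begin{cases}
\Box u^I=\N^I(u):=h^{IJ,\alpha\beta}(u')\,\partial_\alpha\partial_\beta u^J+p^I(u'),\quad (t,x)\in\R_+\times\D,\\
u(t,\cdot)|_{\partial\K}=0,\\
u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=u_1.
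\end{cases}
\end{equation}
Repeated Greek indices run from $0$ to $3$, and repeated capital indices from $1$ to $D$. The real functions $h$ and $p$ are smooth, $h^{IJ,\alpha\beta}=h^{JI,\alpha\beta}=h^{IJ,\beta\alpha}$, and
\[
h^{IJ,\alpha\beta}=B^{IJ,\alpha\beta\gamma}_K\partial_\gamma u^K+O(|u'|^2),\qquad
p^I=C^{I,\alpha\beta}_{JK}\partial_\alpha u^J\partial_\beta u^K+O(|u'|^3).
\]
The null condition asks that, for all $I,J,K$,
\begin{equation}\label{i.4}
B^{IJ,\alpha\beta\gamma}_K\xi_\alpha\xi_\beta\xi_\gamma=C^{I,\alpha\beta}_{JK}\xi_\alpha\xi_\beta=0
\quad\text{if }\ \xi_0^2=\xi_1^2+\xi_2^2+\xi_3^2 .
\end{equation}
Smooth data are called compatible if all of the functions $\partial_t^ku(0,\cdot)$, computed formally from the equation, vanish on $\partial\K$.

\begin{theorem}\label{main}
Let $\K$ have uniformly smooth boundary and satisfy \eqref{i.1} and \eqref{i.2}, and assume \eqref{i.4}. Given $R>0$ and $0<\delta<1$, there are $\varepsilon_0>0$, $C$, and an integer $N$ with the following property. If $u_0,u_1\in C^\infty(\overline\D)$ are compatible, vanish for $|x|>R$, and satisfy
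\[
\|u_0\|_{H^{N+1}(\D)}+\|u_1\|_{H^N(\D)}\le\varepsilon\le\varepsilon_0,
\]
then \eqref{i.3} has a unique global solution $u\in C^\infty([0,\infty)\times\overline\D)$, and
\begin{equation}\label{i.5}
\sum_{|\mu|\le N}\|\partial^\mu u'(t)\|_2+(1+t)^{1-\delta}\|u'(t)\|_\infty\le C\varepsilon .
\end{equation}
Moreover, there is a finite energy solution $u_+$ of the linear Dirichlet-wave equation in the half-space $z>0$ such that, with $u_+'$ extended by zero,
\begin{equation}\label{i.6}
\|u'(t)-u_+'(t)\|_{L^2(\D)}\le C\varepsilon(1+t)^{-1+\delta}.
\end{equation}
\end{theorem}

Condition \eqref{i.2} enters only through Lemma \ref{layer}. The theorem therefore holds for every uniformly smooth $\K$ satisfying \eqref{i.1} for which that lemma is valid with some fixed loss of derivatives. Unlike \cite{MS}, we treat only a single wave speed, since we use a Lorentz boost, and we take the data to be compactly supported.

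Section 2 contains the linear estimates. In Section 3, we deduce the decay of the solution from a weighted bound for the nonlinearity. In Section 4, we recover that bound, estimate the high order energy, and complete the proof.

\section{Energy estimates and estimates near the boundary}

We set $r=|x|$, $\omega=x/r$, $q=t-r$, and $\cone=\{q\ge1\}$. The derivatives tangent to the outgoing light cones are $\good_i=\partial_i+\omega_i\partial_t$, $i=1,2,3$. The letter $\Gamma$ stands for any of the fields $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, $\Omega_{0j}=t\partial_j+x_j\partial_t$, and $L=t\partial_t+r\partial_r$. We write $\Omega$ for the spatial rotations, and we single out
\[
\Lambda=\Omega_{03}=t\partial_z+z\partial_t .
\]
With $\partial=\partial_{t,x}$, let $|w|_k=\sum_{|\mu|\le k}|\partial^\mu w|$ and $|\Gamma w|_k=\sum_\Gamma\sum_{|\mu|\le k}|\Gamma\partial^\mu w|$. We recall that
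\begin{equation}\label{e.1}
q|w'|+t|\good w|\lesssim|\Gamma w|\quad\text{in }\cone .
\end{equation}

The letters $S$ and $T$ denote dyadic numbers $1,2,4,\dots$, and $I_T=[T,2T]$. We fix $\theta\in C_0^\infty((1/2,2))$ so that the functions $\theta_T(t)=\theta(t/T)$ sum to one for $t\ge1$. The forward solution operator in Minkowski space is denoted by $\inv$. A free wave is a solution of $\Box w=0$ with $x$ ranging over $\R^3$, and odd always means odd in $z$. We shall use the norms
\begin{gather*}
\|f\|_X=\|f\|_{L^2_yL^1_z},\qquad \|f\|_Y=\|f\|_\infty+\|f\|_{L^\infty_yL^2_z},\\
\|w\|_{\G(I)}=\sup_{t\in I}\|w'(t)\|_2+\sup_{j\in\mathbb Z}\|\good w\|_{L^2(\{t\in I,\ j\le q\le j+1\})},
\end{gather*}
over $\R^3$ or $\D$ as the case may be. Note that
\begin{equation}\label{e.2}
\|fg\|_X\le\|f\|_Y\|g\|_2,\qquad \|f\|_Y\lesssim\|f\|_{H^2}.
\end{equation}
Finally, suppose that $f(t)$ is supported in an interval of length $O(T)$. Then at most half of $\|\hat f\|_2$ comes from $|\tau|\le c/T$ if $c$ is small. This and the Schwarz inequality give
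\begin{equation}\label{e.3}
\|f\|_2\lesssim T^{1/2}\|\half f\|_2,\qquad
\|f\|_\infty\lesssim(\log 2T)^{1/2}\|\half f\|_{H^1}.
\end{equation}

\subsection{Local energy in the layer}
Let $\Sigma_a=\D\cap\{z<a\}$ and $\Sigma=\Sigma_3$. If $f$ vanishes on $\partial\K$, then $\|f\|_{L^2(\Sigma_a)}\lesssim\|\nabla f\|_2$ by \eqref{i.1}. Since the boundary is uniformly smooth, we may sum the local elliptic estimates to get, for $a>0$,
\begin{equation}\label{e.4}
\begin{split}
\|f\|_{H^{k+2}(\Sigma_a)}&\lesssim\|\Delta f\|_{H^k(\Sigma_{a+1})}+\|f\|_{L^2(\Sigma_{a+1})},\\
\|\nabla^2f\|_{H^k(\D)}&\lesssim\|\Delta f\|_{H^k(\D)}+\|\nabla f\|_2 .
\end{split}
\end{equation}
The next lemma takes the place of the Keel-Smith-Sogge estimate.

\begin{lemma}\label{layer}
Suppose that $v\in C^\infty(\R\times\overline\D)$ is supported in $\cone$ and vanishes on $\partial\K$, and that $G=\Box v$ is supported in $\{z\le2\}$. Then, for $s=0$ and $s=1/2$,
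\[
\||D_t|^sv\|_{H^k(\R\times\Sigma)}\lesssim\||D_t|^sG\|_{H^{k+2}(\R\times\D)} .
\]
\end{lemma}

To prove this, let $\zeta=z+2$, $f=1-1/\zeta$, and $Mv=f\partial_zv+\frac12f'v$. If $\nu$ is the outward normal to $\D$, integration by parts gives
\[
\int_\D G\,Mv=\frac{d}{dt}\int_\D\partial_tv\,Mv+\int_\D\Bigl(\frac{|\partial_zv|^2}{\zeta^2}-\frac32\frac{v^2}{\zeta^4}\Bigr)
-\frac12\int_{\partial\K}f\nu_3|\partial_\nu v|^2 .
\]
We have $f\ge0$ by \eqref{i.1} and $\nu_3\le0$ by \eqref{e.4}'s standing geometric hypothesis \eqref{i.2}, so the boundary term is nonnegative. The extension of $v$ by zero vanishes at $\zeta=1$. Hence $\int\zeta^{-4}v^2\,dz=\frac23\int\zeta^{-3}v\,\partial_zv\,dz$, and so $\int\zeta^{-4}v^2\le\frac49\int\zeta^{-2}|\partial_zv|^2$. As $\frac32\cdot\frac49<1$, the middle term is coercive. For a fixed $t_1$, set
\[
\mathsf a^2=\int_{-\infty}^{t_1}\int_\D\bigl(\zeta^{-2}|\partial_zv|^2+\zeta^{-4}v^2\bigr),\qquad
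\mathsf e=\sup_{t\le t_1}\|v'(t)\|_2 .
\]
We have shown that $\mathsf a^2\lesssim\mathsf e^2+\|G\|_{L^2}\,\mathsf a$. Integrating by parts in $t$ in the energy identity gives $\mathsf e^2\lesssim\|G\|_{L^\infty_tL^2_x}\,\mathsf e+\|\partial_tG\|_{L^2}\,\mathsf a$. Therefore $\mathsf a\lesssim\|G\|_{L^2}+\|\partial_tG\|_{L^2}$, uniformly in $t_1$.

We apply this to $\partial_t^jv$, $j\le k+1$, and use \eqref{e.4} repeatedly with $\Delta v=\partial_t^2v-G$. This proves the case $s=0$. The case $s=1/2$ follows by applying it to $v(t-l)-v(t)$, $l>0$, squaring, and integrating against $l^{-2}\,dl$.

\subsection{Estimates in Minkowski space}
The next two lemmas collect variants of well-known estimates.

\begin{lemma}\label{flat}
Let $w$ be smooth for $t\ge s$, with finite energy. Then
\begin{equation}\label{e.5}
\|w\|_{\G([s,\infty))}\lesssim\|w'(s)\|_2+\|\Box w\|_{L^1_tL^2_x}.
\end{equation}
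If $s\ge1$ and $w$ is supported in $\cone$, then for $t\ge s$,
\begin{equation}\label{e.6}
\|\Gamma w(t)\|_2+\|w(t)\|_2\lesssim s\|w'(s)\|_2+\sum_T(\log2T)^{1/2}\|tq^{1/2}\Box w\|_{L^2(I_T\times\R^3)} .
\end{equation}
The norms of $\Box w$ are taken over times later than $s$.
\end{lemma}

The first bound is the energy inequality, since $\frac12|\good w|^2$ is the energy flux through the cones on which $q$ is constant.

For the second, let $\phi=rw$, $\partial_\pm=\partial_t\pm\partial_r$, $\bar q=t+r$, and $g=r^{-2}|\nabla_\omega\phi|^2$. Since $\partial_+(\bar q^2r^{-2})+\partial_-(q^2r^{-2})=0$, we have, after integration over the sphere,
\[
2r\Box w\,(\bar q^2\partial_+\phi+q^2\partial_-\phi)
=\partial_-\bigl(\bar q^2(\partial_+\phi)^2+q^2g\bigr)+\partial_+\bigl(q^2(\partial_-\phi)^2+\bar q^2g\bigr).
\]
Let $\mathsf m^2$ be the supremum, within a bounded range of times, of the quantities
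\[
\int\bigl(\bar q^2(\partial_+\phi)^2+q^2(\partial_-\phi)^2+\bar q^2g\bigr)\,dr\,d\omega,
\qquad \int_{q=\text{const}}\bar q^2(\partial_+\phi)^2\,dt\,d\omega .
\]
We integrate the identity over the regions $\{s\le t\le t_1,\ q\le q_1\}$. There is no contribution from $r=0$, and Hardy's inequality bounds that from $t=s$ by $Cs^2\|w'(s)\|_2^2$. Thus
\[
\mathsf m^2\lesssim s^2\|w'(s)\|_2^2+\mathsf m\sum_T\Bigl((\log2T)^{1/2}\|tq^{1/2}\Box w\|_{L^2(I_T\times\R^3)}+\|q\Box w\|_{L^1(I_T;L^2)}\Bigr).
\]
The last norm is dominated by the one before it, as $q\le t$.

It remains to see that $\mathsf m$ controls the left side of \eqref{e.6}. It controls the $L^2(dr\,d\omega)$ norms of $\phi_1=t\partial_t\phi+r\partial_r\phi$ and $\phi_2=r\partial_t\phi+t\partial_r\phi$. Since
\[
2\int\phi\,(\phi_1-t\phi_2/r)\,dr=-\int(1+t^2/r^2)\phi^2\,dr,
\]
it also controls $\|(1+t/r)w\|_2$. The bounds for $Lw$ and $(r\partial_t+t\partial_r)w$ follow. The remaining components of $\Gamma w$ are angular and are bounded by the term $\bar q^2g$.

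\begin{lemma}\label{free}
If $w$ is a free wave for $t\ge s$, then
\begin{equation}\label{e.7}
\|w\|_{L^4([s,\infty);Y)}\lesssim\sup_{t\ge s}\|w(t)\|_{H^2}.
\end{equation}
If $w$ is also odd, then
\begin{equation}\label{e.8}
\bigl\||w|+|\partial_zw|\bigr\|_{L^2([s,\infty)\times\{|z|<3\})}\lesssim\|w'(s)\|_2 .
\end{equation}
\end{lemma}

Write $w=e^{it|D|}f_++e^{-it|D|}f_-$ and $\xi=(\xi',\xi_3)$. Averaging $\|w(t)\|_{H^2}^2$ over long time intervals shows that $\|f_\pm\|_{H^2}$ is at most the right side of \eqref{e.7}. Fix $\xi_3$, localize to $|\xi'|\approx\lambda$, and put $\rho=\lambda+|\xi_3|$. The kernel of $e^{it(|D_y|^2+\xi_3^2)^{1/2}}$ on $\R^2$ is then
\[
O\bigl(\lambda^2(1+|t|\lambda^2/\rho)^{-1/2}\bigr)=O\bigl(\lambda\rho^{1/2}|t|^{-1/2}\bigr).
\]
Indeed, one integrates by parts in $|\xi'|$ if $|y|\ll|t|\lambda/\rho$, and otherwise one uses the decay of the Fourier transform of arclength on the circle. By the $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality, the localized evolution maps $L^2_y$ to $L^4_tL^\infty_y$ with norm $O(\lambda^{1/2}\rho^{1/4})$. Summing over dyadic $\lambda$, and using Plancherel's theorem in $z$ and Minkowski's inequality, we get
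\[
\|e^{\pm it|D|}f\|_{L^4_tL^\infty_yL^2_z}\lesssim\|f\|_{H^1}.
\]
Applying this to $\partial_zf$ as well gives \eqref{e.7}.

For \eqref{e.8}, we change variables from $\xi_3$ to $|\xi|$ on each half-line. For every fixed $z$, this gives
\[
\|\partial_ze^{\pm it|D|}f\|_{L^2_{t,y}}^2\lesssim\int|\xi_3||\xi||\hat f|^2\,d\xi\lesssim\|\nabla f\|_2^2 .
\]
The bound for $w$ itself follows by integrating from $z=0$.

\subsection{Sources in the layer}
In this subsection, $F$ is smooth, odd, and supported in $\cone\cap\{|z|\le2,\ S/2\le t\le2S\}$. The first lemma says that the wave radiated by $F$ is controlled by time derivatives of $F$. This matters because our decay estimates in the layer are weaker at low frequencies.

\begin{lemma}\label{dipole}
We can write $(\inv F)'=V+Z$, in such a way that
\begin{gather*}
\sum_{|\mu|\le k}\|\partial^\mu\inv F\|_{\G(\R)}+\bigl\||V|_k\bigr\|_{L^4_tY}\lesssim(\log2S)\|\half F\|_{H^{k+4}(\R^4)},\\
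\bigl\||Z|_k\bigr\|_{L^2_tY}\lesssim\|F\|_{H^{k+4}(\R^4)} .
\end{gather*}
\end{lemma}

We integrate by parts in $s$ in Duhamel's formula. This gives the decomposition, with
\[
Z=(0,\nabla|D|^{-2}F),\qquad V(t)=\int_{-\infty}^tw_s'(t)\,ds,
\]
where $w_s(t)=-|D|^{-2}\cos((t-s)|D|)\,\partial_sF(s)$. For odd $g$ we have $\|g\|_{L^2(|z|<2)}\lesssim\|\nabla g\|_2$. By duality, $\||D|^{-1}F(t)\|_2\lesssim\|F(t)\|_2$. Derivatives are handled, here and below, by applying $\partial_t$ and $\Delta$, which preserve the hypotheses on $F$. This and \eqref{e.2} give the bound for $Z$. The contribution of $Z$ to the $\G$ norms is at most $C\||Z|_k\|_{L^2_xL^\infty_t}$, which is acceptable by \eqref{e.3}.

By the dual of \eqref{e.8}, the energy norm of the free wave $\int_Jw_s\,ds$ is at most $C\|\partial_tF\|_{L^2(J\times\R^3)}$ for every interval $J$. We may thus apply \eqref{e.5} and \eqref{e.7} to this wave and its derivatives. This settles the range $t\ge2S$. Next, we cut the triangle $S/2\le s<t\le2S$ into $O(\log2S)$ generations of Whitney squares $J\times J'$ and a remainder on which $t-s\lesssim1$. Within one generation the intervals $J$ have bounded overlap, and so do the $J'$. All of the norms in question are $L^p$ norms in $t$ with $p\ge2$, so each generation obeys the same bound as a single square. The remainder is estimated by Minkowski's inequality on unit time intervals. This proves the lemma.

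The second lemma shows that little of this wave returns to the layer.

\begin{lemma}\label{comm}
If $S\le2T$, then
\[
\bigl\|[\inv,\theta_T]F\bigr\|_{H^k(\R\times\{|z|<3\})}\lesssim\min\bigl(T^{-1/2},S/T\bigr)\|\half F\|_{H^{k+2}(\R^4)} .
\]
\end{lemma}

It suffices to bound the $L^2$ norm, with $H^1$ on the right. Indeed, $\partial_y$ and $\partial_z^2$ may be moved onto $F$, and $\partial_t$ either falls on $F$ or replaces $\theta_T$ by a smaller function of the same kind.

Take the Fourier transform in $(t,y)$. On odd functions, $\inv$ becomes the integral operator on $z>0$ with kernel
\[
\frac{i}{2\kappa}\bigl(e^{i\kappa|z-z'|}-e^{i\kappa(z+z')}\bigr)=\frac12\int_{|z-z'|}^{z+z'}e^{i\kappa l}\,dl,
\]
where $\kappa=((\tau+i0)^2-|\xi'|^2)^{1/2}$ and $\operatorname{Im}\kappa\ge0$. For $z,z'\le3$, this kernel is a bounded Lipschitz function of $\kappa$. Moreover,
\[
|\kappa(\tau)-\kappa(\tau')|\lesssim|\tau-\tau'|^{1/2}|\tau'|^{1/2}+|\tau-\tau'| .
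\]
To see this, note that if the two values of $\kappa$ lie in a common closed quadrant, the square of the left side is at most $|\tau^2-\tau'^2|$. Otherwise both are real and $\tau\tau'<0$, and the left side is at most $|\tau|+|\tau'|=|\tau-\tau'|$. Young's inequality now bounds the commutator by
\[
T^{-1/2}\|\half F\|_{L^2}+T^{-1}\|F\|_{L^2}.
\]
In view of \eqref{e.3}, this gives the factor $T^{-1/2}$.

For the factor $S/T$, we may assume that $S\le T/100$. The commutator is then $-\theta_T\inv F$, and
\[
\inv F(t,x)=\frac1{4\pi}\int_{z'>0}\Bigl(\frac{F(t-\rho_-,x')}{\rho_-}-\frac{F(t-\rho_+,x')}{\rho_+}\Bigr)\,dx',
\]
where $\rho_\pm=|(y-y',z\pm z')|$. On the relevant supports, $\rho_\pm\approx|y|\approx T$ and $|\rho_+-\rho_-|\lesssim1/T$. For fixed $x$ and $x'$, the $L^2_t$ norm of $\theta_T$ times the integrand is therefore
\[
\lesssim T^{-2}\|\partial_tF(\cdot,x')\|_2+T^{-3}\|F(\cdot,x')\|_2 .
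\]
Taking the $L^2$ norm in $x$ costs a factor $T$, and the Schwarz inequality in $x'$ costs a factor $S$. Another application of \eqref{e.3} finishes the proof.

\subsection{A trace estimate}
The next lemma is the reason for introducing the norm $X$.

\begin{lemma}\label{trace}
Let $G$ be smooth and supported in $\cone$. Let $\vartheta(t)$ be supported in $[T/2,2T]$, with $|\vartheta|+T|\vartheta'|\lesssim1$. Then, uniformly in $z$,
\begin{equation}\label{e.9}
\bigl\|\half(\vartheta\inv G)(\cdot,z)\bigr\|_{L^2_{t,y}}\lesssim(\log2T)^2\bigl\||G|_1\bigr\|_{L^1_tX}.
\end{equation}
If, in addition, $G=0$ for $t\ge\ell$, where $1\le\ell\le2T$, then
\begin{equation}\label{e.10}
\bigl\|(\vartheta\inv G)(\cdot,z)\bigr\|_{L^2_{t,y}}\lesssim\ell^{1/2}(\log2T)\bigl\||G|_1\bigr\|_{L^1_tX}.
\end{equation}
\end{lemma}

By Minkowski's inequality, we may replace $\inv G$ by
\[
w={\mathbf 1}_{t>s}|D|^{-1}\sin((t-s)|D|)g,\qquad g=G(s),\quad 0\le s\le2T.
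\]
Split $w$ into pieces $w_\lambda$ with $|\xi|\approx\lambda$, where $\lambda\ge1/T$ is a power of two and the lowest piece contains all of $|\xi|\lesssim1/T$. Let $M_\lambda$ be the supremum over $\xi_3$ of the $L^2_{\xi'}$ norm of $\hat g$ on the corresponding region. By Plancherel's theorem in $y$,
\[
M_\lambda\lesssim\min(1,\lambda^{-1})\bigl\||g|_1\bigr\|_X .
\]
If $g$ is supported in $|x|\le\ell$, we also have $M_\lambda\lesssim\lambda\|g\|_1\lesssim\lambda\ell\|g\|_X$.

Let $\kappa_0=(\lambda/T)^{1/2}$. The part of $w_\lambda$ with $|\xi_3|\le\kappa_0$ has $L^2_y$ norm $O(\lambda^{-1}\kappa_0M_\lambda)$ at each time $t\le 2T$. It therefore contributes $O(\lambda^{-1/2}M_\lambda)$ to $\|\vartheta w_\lambda\|_{L^2_{t,y}}$. For the part with $|\xi_3|\approx\kappa$, where $\kappa_0\le\kappa\lesssim\lambda$, we change variables from $\xi_3$ to $|\xi|$. The square of its $L^2_{t,y}$ norm is
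\[
\lesssim\frac1{\lambda\kappa}\int_{|\xi|\approx\lambda,\ |\xi_3|\approx\kappa}|\hat g|^2\,d\xi\lesssim\lambda^{-1}M_\lambda^2 .
\]
Hence $\|\vartheta w_\lambda\|_{L^2_{t,y}}\lesssim\lambda^{-1/2}\log(2\lambda T)M_\lambda$. Since $w_\lambda$ is continuous at $t=s$, the same argument bounds $\partial_t(\vartheta w_\lambda)$ by $\lambda$ times this quantity. It follows that
\[
\|\half(\vartheta w_\lambda)\|_{L^2_{t,y}}\lesssim\log(2\lambda T)M_\lambda .
\]
Summing over $\lambda$ gives \eqref{e.9} and \eqref{e.10}.

\section{Decay estimates}

\subsection{Null form estimates}
Put $\omega_0=-1$ and $\good_0=0$, so that $\partial_\alpha=\good_\alpha-\omega_\alpha\partial_t$. Suppose that $B$ and $C$ satisfy \eqref{i.4}. The terms that contain no $\good$ then cancel, which gives the familiar bounds
\begin{equation}\label{d.1}
\begin{split}
|C^{\alpha\beta}\partial_\alpha v\,\partial_\beta w|&\lesssim|\good v||w'|+|v'||\good w|,\\
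|B^{\alpha\beta\gamma}\partial_\gamma v\,\partial_\alpha\partial_\beta w|&\lesssim|\good v||\partial^2w|+|v'||\good\partial w| .
\end{split}
\end{equation}
The same cancellation occurs however the three indices of $B$ are distributed among derivatives and factors $\omega_\alpha$. We also recall that $\Lambda$, applied to a null form in $(v,w)$, yields null forms in $(\Lambda v,w)$, $(v,\Lambda w)$, and $(v,w)$. See \cite[Section 6.6]{H}.

\subsection{The decomposition of the solution}
From now on, the data are posed at $t_0=R+2$. By finite propagation speed, the solution is then supported in $\cone$. In order to use the Fourier transform in $t$, we switch off the nonlinearity at a late time. Fix a smooth $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. For $T_*\ge t_0+1$, we replace the equation by
\begin{equation}\label{d.2}
\Box u=\eta(t/T_*)\N(u).
\end{equation}
We assume that $u$ is a global smooth solution of this problem, and we prove estimates that are uniform in $T_*$.

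In this section and in Section \ref{low}, we multiply $u$ by a fixed function of $t$ that vanishes near $t_0$ and equals one for $t\ge t_0+1$. We extend the product by zero and continue to call it $u$. Then $P=\Box u$ is smooth and compactly supported, and it equals the right side of \eqref{d.2} for $t\ge t_0+1$.

Let $\chi(z)$ be smooth, with $\chi=0$ for $z\le1$ and $\chi=1$ for $z\ge2$. Let $U$, $H$, and $F$ be the odd extensions from $z>0$ of
\[
\chi u,\qquad\chi P,\qquad -2\chi'\partial_zu-\chi''u,
\]
respectively. Then $\Box U=H+F$ in Minkowski space. We set
\[
u_b=(1-\chi)u,\quad W=\inv H,\quad F_S=\theta_SF,\quad U_S=\inv(\theta_SH+F_S).
\]
Thus $u=u_b$ for $z\le0$, while for $z>0$,
\begin{equation}\label{d.3}
u=u_b+W+\sum_S\inv F_S=u_b+\sum_SU_S .
\end{equation}

With $c=1/200$, the quantities that will control the decay of $u$ are
\begin{equation}\label{d.4}
A_k=\sup_T\,T^c\Bigl(\bigl\|tq^{1/2}|P|_k\bigr\|_{L^2(I_T\times\D)}+\bigl\||\Lambda H|_k\bigr\|_{L^1(I_T;X)}\Bigr).
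\end{equation}
They are finite. The Schwarz inequality and the bound $\|f\|_2\lesssim\||f|_1\|_X$ give
\begin{equation}\label{d.5}
\bigl\||P|_k\bigr\|_{L^1_tL^2_x}+\bigl\||H|_k+|\Lambda H|_k\bigr\|_{L^1_tX}+\bigl\||\Lambda H|_k\bigr\|_{L^1_tL^2_x}\lesssim A_{k+1}.
\end{equation}
The energy inequality for the time derivatives of $u$, together with \eqref{e.4}, then shows that
\begin{equation}\label{d.6}
\sup_t\bigl\||u'(t)|_k\bigr\|_2\lesssim A_{k+1}.
\end{equation}

We shall not need to count derivatives or small powers of $T$. We write
\[
\mathsf a\lessapprox\mathsf b
\]
if for every $\delta>0$ there are $C$ and $m$ such that $\mathsf a\le CT^\delta A_m\mathsf b$ for all $T$, provided that $A_m\le1$. Here $C$ and $m$ may depend on the number of derivatives in $\mathsf a$, but not on $u$ or $T_*$. For quantities indexed by $S$ alone, $S^\delta$ takes the place of $T^\delta$.

\subsection{Decay in the layer}

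\begin{proposition}\label{decay}
For every $k$, we have $\sigma_T^k:=\|\half(\theta_Tu)\|_{H^k(\R\times\Sigma)}\lessapprox T^{-1}$.
\end{proposition}

We begin with $W$. For every $\mu$,
\begin{equation}\label{d.7}
t\,\partial_z\partial^\mu W=\inv(\Lambda\partial^\mu H)-z\,\inv(\partial_t\partial^\mu H).
\end{equation}
Each derivative of $W$ either contains a factor $\partial_z$ or vanishes at $z=0$, in which case it is the integral of its $z$-derivative. By \eqref{e.9} and \eqref{d.5}, we obtain
\begin{equation}\label{d.8}
\|\half(\theta_TW)\|_{H^k(\R\times\{|z|<3\})}\lessapprox T^{-1}.
\end{equation}

Next, we localize $u$ in time in such a way that all of the errors lie in the layer. Let $\chi_1(z)$ be smooth, with $\chi_1=0$ for $z\le1/2$ and $\chi_1=1$ for $z\ge1$. Put
\[
w_T=\theta_TU-\inv F_T=\theta_TW-\sum_{S\le2T}[\inv,\theta_T]F_S
\]
and
\[
v=\theta_Tu-\chi_1w_T=\theta_Tu_b+\chi_1\inv F_T .
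\]
In $\D$ we have $\Box u_b=(1-\chi)P-\chi_1F$. Also, $\inv F_T=-w_T$ for $0\le z\le1$. Therefore
\begin{equation}\label{d.9}
\Box v=[\partial_t^2,\theta_T]u_b+\theta_T(1-\chi)P+[\partial_z^2,\chi_1]w_T .
\end{equation}
The right side is supported in $\{z\le2\}$. By \eqref{e.3}, the $H^k$ norm of the first term is at most $CT^{-1/2}\sum_{T/2\le S\le2T}\sigma_S^{k+1}$. By \eqref{d.4}, that of the second is $O(T^{-1}A_k)$. The function $w_T$ is controlled by \eqref{d.8} and Lemma \ref{comm}. Since $\theta_Tu=v+\chi_1w_T$, Lemma \ref{layer} shows that for some $k'$ and $m$,
\begin{equation}\label{d.10}
\sigma_T^k\lesssim T^{-1+\delta}A_m+\sum_{S\le2T}\min\bigl(T^{-1/2},S/T\bigr)\sigma_S^{k'} .
\end{equation}

We now iterate. By \eqref{d.6}, $\sigma_T^k\lessapprox T^{1/2}$ for all $k$. Inserting this into \eqref{d.10} gives $\sigma_T^k\lessapprox1$. Suppose that $\sigma_T^k\lessapprox T^{-e}$ for all $k$, where $0\le e<1$. Splitting the sum in \eqref{d.10} at $S=\sqrt T$, we find that $\sigma_T^k\lessapprox T^{-(1+e)/2}$ for all $k$. The exponents produced in this way tend to $1$, which proves the proposition.

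\subsection{Estimates with one vector field}

\begin{proposition}\label{one}
For every $k$, and for $t\in I_T$,
\begin{gather}
\bigl\||\Gamma u(t)|_k\bigr\|_2+\sum_{|\mu|\le k}\|\partial^\mu\Lambda u\|_{\G(I_T)}\lessapprox1,\label{d.11}\\
\bigl\||u'(t)|_k\bigr\|_\infty+\bigl\||P|_k\bigr\|_{L^1(I_T;L^2)}\lessapprox T^{-1},\label{d.12}\\
\|\theta_Tu\|_{H^k(\R\times\Sigma)}\lessapprox T^{-2/3}.\label{d.13}
\end{gather}
\end{proposition}

For \eqref{d.11}, we use the first decomposition in \eqref{d.3}. The term $W$ is bounded by Lemma \ref{flat}, \eqref{d.4}, and \eqref{d.5}. By Proposition \ref{decay}, Lemma \ref{dipole}, and \eqref{e.3},
\begin{equation}\label{d.14}
\|\partial^\mu\inv F_S\|_{\G(\R)}\lessapprox S^{-1},\qquad
\|\partial^\mu u_b\|_{\G(I_T)}\lesssim\|\partial^\mu u_b'\|_{L^2_xL^\infty_t(I_T)}\lessapprox T^{-1}.
\end{equation}
If $S\le T/2$, then $\inv F_S$ is a free wave for $t\ge2S$, and the coefficients of $\Gamma$ are $O(S)$ on its support at $t=2S$. Lemma \ref{flat}, with $s=2S$, shows that its contribution to \eqref{d.11} is $\lessapprox1$. The terms with $S>2T$ vanish on $I_T$. For $w=u_b$, and for $w=\inv F_S$ with $S=T$ or $2T$, we use \eqref{d.14} and the pointwise bounds
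\[
|\Gamma w|_k+|(\Lambda w)'|_k\lesssim T|w'|_{k+1},\qquad
|\good\partial^\mu\Lambda w|\lesssim T\sum_{|\nu|\le|\mu|+1}|\good\partial^\nu w|+|w'|_{|\mu|}.
\]
The very last term has norm $\lessapprox T^{-1/2}$ in $L^2(I_T;L^2)$. This proves \eqref{d.11}, for $U$ as well as for $u$.

The pointwise bound in \eqref{d.12} holds for $u_b$ by \eqref{d.14} and Sobolev's lemma. It holds for $U$ in $r\le t/2$ by \eqref{e.1}, \eqref{d.11}, and Sobolev's lemma. For $r\ge t/2$ and $f=\partial^\mu U'(t)$, we have
\[
r\|f(r\,\cdot)\|_{H^j(S^2)}\lesssim\sum_{|\alpha|\le j}\|\Omega^\alpha f\|_{H^1}\lessapprox T^{j-1},\qquad j=1,2.
\]
When $j=2$, we have simply bounded one rotation by $Ct|\nabla|$. Interpolation and the embedding $H^{1+\delta}(S^2)\subset L^\infty(S^2)$ give $|f|\lessapprox T^{-1}$. Next, \eqref{d.1} and \eqref{e.1} show that for $t\ge t_0+1$,
\[
|P|_k\lesssim|u'|_{k+1}\bigl(t^{-1}|\Gamma u|_{k+1}+|u'|_{k+1}^2\bigr).
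\]
The $L^2$ norm of the right side is $\lessapprox T^{-2}$. Earlier times are covered by \eqref{d.5}, so \eqref{d.12} is proved.

For \eqref{d.13}, we return to \eqref{d.9} and apply Lemma \ref{layer} with $s=0$. By Proposition \ref{decay}, all of the contributions other than that of $\theta_TW$ are $\lessapprox T^{-1}$. Write $H=H_1+H_2$, where $H_1=\sum_{S\le T^{2/3}}\theta_SH$. The time cutoff here has bounded $\Lambda$-derivative in $\cone$, so $H_1$ still satisfies \eqref{d.5}. By \eqref{d.7} and \eqref{e.10}, its contribution is $\lessapprox T^{-1}T^{1/3}$. By \eqref{e.8}, Duhamel's principle, and \eqref{d.12}, the contribution of $H_2$ is $\lessapprox T^{-2/3}$ as well. This completes the proof.

\subsection{Early and late waves}
The rate $t^{-1+\delta}$ in \eqref{d.12} is not enough to close the argument. We need the following finer description of $u$. Let
\[
Q=T^{27/50},\qquad
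b_k=\sum_{|\mu|\le k}|\good\partial^\mu u|+|u'|_k^2+t^{-1}|u'|_k .
\]

\begin{proposition}\label{split}
On $I_T\times\D$, we have
\begin{equation}\label{d.15}
|u'|_3\lesssim t^{-1}\psi(q)+q^{-1/2}a+b,\qquad b_3\lesssim b,
\end{equation}
for certain nonnegative functions $\psi$, $a$, and $b$. The function $\psi$ is supported in $[1,4Q+1]$ and is constant on each interval $[j,j+1)$, $j\in\mathbb Z$. Moreover,
\begin{equation}\label{d.16}
\begin{gathered}
\|\psi\|_{L^2(dq)}\lessapprox T^{2/25},\qquad \|a\|_{L^2(I_T;Y)}\lessapprox T^{-1/50},\\
\|b\|_{L^2(I_T;Y)}\lessapprox T^{-2/3},\qquad\|b\|_{L^\infty(I_T;L^2)}\lessapprox T^{-1}.
\end{gathered}
\end{equation}
\end{proposition}

By \eqref{d.6}, we may assume that $T$ is large. We use the second decomposition in \eqref{d.3}. For $t\ge2S$, the function $U_S$ is a free wave, and by Huygens' principle it is supported in $1\le q\le4S$. By \eqref{d.12} and \eqref{d.14}, $\||U_S'|_k\|_2\lessapprox S^{-1}$ at these times. We apply Lemma \ref{flat}, with $s=2S$, to derivatives and rotations of $U_S$. This gives, for $t\ge2S$ and all $k$, $\alpha$, and $\mu$,
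\begin{equation}\label{d.17}
\begin{gathered}
\bigl\||\Gamma U_S|_k+|U_S|_k\bigr\|_2\lessapprox1,\\
\|\Omega^\alpha\partial^\mu U_S\|_2\lessapprox S^{|\alpha|-1}\quad\text{if }|\alpha|+|\mu|\ge1 .
\end{gathered}
\end{equation}
Define
\begin{align*}
a&=\sum_{Q<S\le T/2}S^{1/2}|U_S'|_3,\\
b&=t^{-1}\sum_{S\le T/2}\bigl(|\Gamma U_S|_3+|U_S|_4\bigr)+\sum_{S=T,2T}|U_S'|_3+|u_b'|_3+|u'|_3^2 .
\end{align*}
By \eqref{e.1}, $b_3\lesssim b$. For $S\le T/2$, \eqref{e.7} and H\"older's inequality give
\[
\bigl\||U_S'|_3\bigr\|_{L^2(I_T;Y)}\lessapprox T^{1/4}S^{-1}.
\]
Hence $\|a\|_{L^2(I_T;Y)}\lessapprox T^{1/4}Q^{-1/2}=T^{-1/50}$.

In the same way, the first term in $b$ has norm $\lessapprox T^{-3/4}$ in $L^2(I_T;Y)$. For $S=T,2T$, we have $U_S'=(\inv\theta_SH)'+V+Z$, with $V$ and $Z$ as in Lemma \ref{dipole}. The first two of these terms also contribute $\lessapprox T^{-3/4}$, by \eqref{e.7}, \eqref{d.12}, and Proposition \ref{decay}. The terms $Z$ and $u_b'$ contribute $\lessapprox T^{-2/3}$, by \eqref{d.13}. These bounds also show that $\||u'|_3\|_{L^2(I_T;Y)}\lessapprox T^{1/4}$. Thus, by \eqref{d.12}, $|u'|_3^2$ contributes $\lessapprox T^{-3/4}$. The bound for $b$ in $L^\infty(I_T;L^2)$ follows from \eqref{d.6}, \eqref{d.12}, \eqref{d.14}, and \eqref{d.17}.

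The waves with $S>Q$ contribute $O(q^{-1/2}a+b)$ to $|u'|_3$. It remains to consider $w=\partial^\mu U_S$ with $S\le Q$ and $|\mu|\le3$. On its support we have $r\approx T$. Let $\phi=(\partial_t-\partial_r)(rw)$. Then
\[
|w'|\lesssim t^{-1}\bigl(|\phi|+|\Gamma w|+|w|\bigr)\lesssim t^{-1}|\phi|+b,\qquad
(\partial_t+\partial_r)\phi=r^{-1}\Delta_\omega w .
\]
For a function of $(q,\omega)$, Sobolev's lemma on spherical caps of radius $1/S$ gives
\[
\|f\|_*:=\Bigl(\sum_j\sup_{j\le q\le j+1,\ \omega}|f|^2\Bigr)^{1/2}
\lesssim\sum_{i\le1,\ |\alpha|\le2}S^{1-|\alpha|}\|\partial_q^i\Omega^\alpha f\|_{L^2(dq\,d\omega)} .
\]
By \eqref{d.17}, $\|\phi(T)\|_*\lessapprox1$ and $\|r^{-1}\Delta_\omega w(t)\|_*\lessapprox S^2/T^2$ for $t\in I_T$. Integrating along the outgoing rays, on which $q$ and $\omega$ are constant, we conclude that
\[
\Bigl\|\sup_{t\in I_T}|\phi|\Bigr\|_*\lessapprox1+S^2/T\lesssim Q^2/T=T^{2/25}.
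\]
We define $\psi$ on $[j,j+1)$ to be the sum, over $S\le Q$ and $|\mu|\le3$, of the suprema of $|\phi|$ on $\{t\in I_T,\ j\le q<j+1\}$. The terms $t^{-1}(|\Gamma w|+|w|)$ sum to $O(b)$, and the proposition follows.

We record one consequence. Since $T^{-1/2}Q^{1/2}T^{2/25}=T^{-3/20}$ and $T^{1/2}T^{-2/3}=T^{-1/6}$, Proposition \ref{split} gives
\begin{equation}\label{d.18}
\bigl\|q^{1/2}|u'|_3\bigr\|_{L^2(I_T;L^\infty)}+\|b\|_{L^1(I_T;Y)}\lessapprox T^{-1/50}.
\end{equation}

\section{Global existence}

We now prove Theorem \ref{main}. We may assume that $\delta\le1/400$. Fix $m$ so large that every statement of Section 3 with $k\le4$ holds with this $\delta$ and with $A_m$. Then set $N=801m+2$. For the solution of \eqref{d.2}, without the cutoff near $t_0$, let
\[
E=\sup_{t\ge t_0}\bigl\||u'(t)|_N\bigr\|_2 .
\]
This is finite, because the equation is linear for $t\ge2T_*$. We shall show that there is an $\varepsilon_1>0$, independent of $T_*$, such that $A_m+E\le\varepsilon_1$ implies
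\begin{enumerate}
\item[$(i.)$] $A_m\lesssim E+A_m^2$,
\item[$(ii.)$] $E\lesssim\varepsilon$.
\end{enumerate}

\subsection{Preliminaries}
Let us first see that these two claims imply the theorem. We use the standard local theory for the Dirichlet problem; see \cite[Section 9]{KSS} and, for systems, \cite{KSS3}. It says that small compatible data give a unique smooth solution, which can be continued as long as its $C^2$ norm stays small. On any fixed time interval, this solution exists and satisfies $\||u'|_N\|_2\lesssim\varepsilon$ if $\varepsilon$ is small enough. By finite propagation speed, it makes no difference that $\K$ is unbounded. On compact time intervals, the solution depends continuously on $T_*$ in $C^\infty$, by the energy inequality for differences.

For $T_*=t_0+1$, the local theory gives a global solution of \eqref{d.2} with $A_m+E\lesssim\varepsilon$. If $\varepsilon_1$ is small, $(i.)$ and $(ii.)$ show that $A_m+E\le\varepsilon_1$ implies $A_m+E\le C_1\varepsilon$. We take $\varepsilon_0$ so small that $C_1\varepsilon_0\le\varepsilon_1/2$. Consider the set of $T_*\ge t_0+1$ for which \eqref{d.2} has a global solution with $A_m+E\le\varepsilon_1$. It is open, by this improvement and continuous dependence. It is closed, by the continuation criterion and the bound for $E$. Hence it contains every $T_*\ge t_0+1$.

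The solution of \eqref{d.2} solves the original equation for $t\le T_*$. Thus \eqref{i.3} has a global solution, and \eqref{i.5} follows from $(ii.)$ and \eqref{d.12}. The wave $U_S$ does not depend on $T_*$ once $T_*\ge2S$. Let $U_S^+$ be the odd free wave that agrees with it for $t\ge2S$. Its energy norm is $O(\varepsilon S^{-1+\delta})$, so $u_+=\sum_SU_S^+$ converges in the energy space. For $t\in I_T$ and $z>0$, we have
\[
u-u_+=u_b+\sum_{S\ge T}(U_S-U_S^+).
\]
Together with \eqref{d.12} and \eqref{d.14}, this gives \eqref{i.6}.

\subsection{Low order estimates}\label{low}
Here we prove $(i.)$. Let $A_k(T)$ denote the sum of the two norms in \eqref{d.4}. For $T\le t_0+1$, we have $A_m(T)\lesssim E$. For larger $T$, we claim that
\begin{equation}\label{g.1}
A_0(T)\lesssim T^{-1/100}A_m^2 .
\end{equation}
Each bound below is the product of two estimates from Section 3. Since $2\delta\le1/200$, it suffices to obtain the factor $T^{-1/50}$, up to $T^{2\delta}A_m^2$ and logarithms.

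By \eqref{d.1} and \eqref{d.15}, $|P|\lesssim b|u'|_1$. Hence
\[
\|tq^{1/2}P\|_{L^2(I_T\times\D)}\lesssim T\|b\|_{L^\infty(I_T;L^2)}\bigl\|q^{1/2}|u'|_1\bigr\|_{L^2(I_T;L^\infty)},
\]
and \eqref{d.16} and \eqref{d.18} give the required factor.

The function $\Lambda H$ is even, and it equals $\chi\Lambda P+t\chi'P$ for $z>0$. The second term is supported in $\Sigma$, and its norm in $L^1(I_T;X)$ is
\[
\lesssim T\bigl\||u'|_1\bigr\|_{L^2(I_T;L^\infty(\Sigma))}\bigl\||u'|_1\bigr\|_{L^2(I_T\times\Sigma)} .
\]
By \eqref{d.13}, this yields the factor $T^{-1/3}$. For the first term, let $v=\Lambda u$ and $g=|\good v|+|\good\partial v|$. Since $\Lambda(\eta(t/T_*))=O(1)$ in $\cone$, the null form estimates give
\[
|\Lambda P|\lesssim b\bigl(|v'|_1+|u'|_1\bigr)+|u'|_1\,g .
\]
As $g\lesssim|v'|_1$, it follows from \eqref{d.15} that
\begin{equation}\label{g.2}
|\Lambda P|\lesssim b\bigl(|v'|_1+|u'|_1\bigr)+a\,q^{-1/2}g+t^{-1}\psi(q)\,g .
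\end{equation}
By \eqref{e.2}, the $L^1(I_T;X)$ norms of the first two terms are at most
\[
\|b\|_{L^1(I_T;Y)}\bigl\||v'|_1+|u'|_1\bigr\|_{L^\infty(I_T;L^2)}
\quad\text{and}\quad
\|a\|_{L^2(I_T;Y)}\|q^{-1/2}g\|_{L^2(I_T\times\D)} .
\]
In each product, the first factor is $\lessapprox T^{-1/50}$. The second factor is $\lessapprox1$, by \eqref{d.6} and \eqref{d.11}.

The last term in \eqref{g.2} is supported in the shell $t-4Q-1\le r\le t$. A vertical line meets this shell in a set of length $O((QT)^{1/2})$. By the Schwarz inequality in $z$ and in $t$, the norm of this term is
\[
\lesssim(QT)^{1/4}T^{-1/2}\|\psi(q)g\|_{L^2(I_T\times\D)}
\lesssim(QT)^{1/4}T^{-1/2}\|\psi\|_2\sum_{|\mu|\le1}\|\partial^\mu v\|_{\G(I_T)} .
\]
The resulting power of $T$ is $\frac{77}{200}-\frac12+\frac2{25}=-\frac7{200}<-\frac1{50}$. This proves \eqref{g.1}.

It remains to recover the $m$ derivatives. For $\lambda\ge1$ and $M=N-2$, we have the interpolation inequality
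\begin{equation}\label{g.3}
A_m(T)\lesssim\lambda^mA_0(T)+\lambda^{m-M}A_M(T).
\end{equation}
For the weighted $L^2$ norm, this is the usual inequality applied on sets of unit size, where the weight is essentially constant. For the mixed norm, it follows by convolving $\Lambda H$ at the scale $1/\lambda$ with a compactly supported kernel of integral one whose moments of orders $1,\dots,M$ vanish. On each half of $I_T$, the kernel is taken to be one-sided in $t$.

Since $H^M$ is an algebra, we have the crude bound $A_M(T)\lesssim T^3E^2$. Choose $\lambda=T^{1/(200m)}$, so that $\lambda^m=T^{1/200}$ and $\lambda^{m-M}=T^{-4}$. Then \eqref{g.1} and \eqref{g.3} give $T^cA_m(T)\lesssim A_m^2+E^2$, which proves $(i.)$.

\subsection{High order energy}
We finish by proving $(ii.)$. Now $u$ is the solution of \eqref{d.2} itself, and all integrals are over $t\ge t_0$. Set
\[
\bar E=\sum_{n\le N}\|q^{-1/2-c}\,\good\partial_t^nu\|_{L^2_{t,x}},\qquad
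\mathcal B=\{z\le3\}\cup\{r\le t/2\}\cup\{t\le t_0+1\}.
\]
We divide $[t_0,\infty)$ into intervals $J$ of length $1/4$. We claim that
\begin{equation}\label{g.4}
\Bigl(\sum_J\sup_{J\times\D}q^{1+2c}|u'|_1^2\Bigr)^{1/2}+\sum_J\sup_{J\times\D}b_1+\sum_J\sup_{(J\times\D)\cap\mathcal B}|u'|_1\lesssim\varepsilon_1 .
\end{equation}
Bounded times contribute $O(E)$. For the others, we use Sobolev's lemma in $t$ and sum over $T$. The first two terms are controlled by \eqref{d.18}, since $c+\delta<1/50$. So is the part of the third term with $r\le t/2$, where $q\approx t$. The part with $z\le3$ is controlled by \eqref{d.13}.

Let $w=\partial_t^nu$ with $n\le N$. Then $w$ vanishes on $\partial\K$. Writing $\eta$ for $\eta(t/T_*)$ and suppressing the indices $I$ and $J$, we define $R_n$ by
\[
\Box w-\eta h^{\alpha\beta}\partial_\alpha\partial_\beta w=R_n .
\]
Following Alinhac \cite{A}, we multiply by $\varpi\,\partial_tw$, where $\varpi=1+q^{-2c}$. By the symmetry of $h$,
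\begin{multline*}
\varpi\,\partial_tw\cdot R_n=\partial_te+\operatorname{div}\mathsf j+c\,q^{-1-2c}|\good w|^2\\
+\partial_\alpha(\varpi\eta h^{\alpha\beta})\partial_\beta w\cdot\partial_tw-\tfrac12\partial_t(\varpi\eta h^{\alpha\beta})\partial_\alpha w\cdot\partial_\beta w .
\end{multline*}
Here $e\approx|w'|^2$. The vector $\mathsf j$ contains the factor $\partial_tw$, so it vanishes on the boundary. For $t\ge2T_*$, this identity shows that $\bar E$ is finite. Since $\partial_\alpha q=-\omega_\alpha$, the null condition bounds the last two terms by
\[
C\bigl(b_1|w'|^2+|u'|_1|\good w||w'|\bigr).
\]
By \eqref{g.4}, the integral of this is $O(\varepsilon_1(E^2+\bar E^2))$. We claim that, in addition,
\begin{equation}\label{g.5}
\iint|R_n||w'|\,dx\,dt\lesssim\varepsilon_1(E^2+\bar E^2).
\end{equation}

Our decay estimates cover far fewer than $N/2$ derivatives. To get around this, we use the Moser inequality in $t$ alone, with $x$ fixed:
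\[
\|\partial_t^if_1\,\partial_t^{l-i}f_2\|_{L^2(J)}\lesssim\|f_1\|_{L^\infty(J)}\|f_2\|_{H^l(J)}+\|f_1\|_{H^l(J)}\|f_2\|_{L^\infty(J)} .
\]
This respects the null structure, because $\good$ commutes with $\partial_t$. By \eqref{d.1}, the quasilinear quadratic terms in $R_n$ are bounded by such products with $l=n-1$ and with $(f_1,f_2)$ equal to $(\good\partial_tu,\partial^2u)$ or $(\partial_tu',\good\partial u)$. For the semilinear ones, we take $l=n$ and $(f_1,f_2)=(\good u,u')$. The usual Moser estimates bound the higher order terms, and those in which a derivative falls on $\eta$. They give the coefficients $\sup_J|u'|_1^2$ and $\sup_Jt^{-1}|u'|_1$, respectively. Thus, for each $x$,
\begin{equation}\label{g.6}
\|R_n\|_{L^2(J)}\lesssim\sup_Jb_1\,\bigl\||u'|_N\bigr\|_{L^2(J)}+\sup_J|u'|_1\,\|g_N\|_{L^2(J)},
\end{equation}
where
\[
g_N=\sum_{l\le N}|\good\partial_t^lu|+\sum_{l\le N-1}|\good\nabla\partial_t^lu| .
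\]
By \eqref{g.4}, the first term in \eqref{g.6} contributes $O(\varepsilon_1E^2)$ to \eqref{g.5}.

For the second term, we divide each $J\times\R^3$ into cubes $\mathsf B$ of side $1/4$. On the cubes contained in $\mathcal B$, we use $g_N\lesssim|u'|_N$ and the third bound in \eqref{g.4}. For any other cube, the concentric double $2\mathsf B$ lies in $\{z>2,\ t>t_0\}$, and $r\gtrsim t$ there. Let $\phi=\good_i\partial_t^lu$ with $l\le N-1$. Then
\[
\Box\phi=\good_i\partial_t^l\Box u+O(r^{-1}|u'|_N).
\]
We multiply this by $\phi$ times the square of a cutoff adapted to $2\mathsf B$. We then integrate by parts, both on the left and in the first term on the right. This gives
\[
\|\nabla\phi\|_{L^2(\mathsf B)}\lesssim\bigl\||\partial_t\phi|+|\phi|+|\partial_t^l\Box u|+r^{-1}|u'|_N\bigr\|_{L^2(2\mathsf B)} .
\]
Applying the Moser estimates to $\partial_t^l\Box u$, we obtain
\[
\|g_N\|_{L^2(\mathsf B)}\lesssim\sum_{l\le N}\|\good\partial_t^lu\|_{L^2(2\mathsf B)}
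+\sup_{2\mathsf B}\bigl(t^{-1}+|u'|_1\bigr)\bigl\||u'|_N\bigr\|_{L^2(2\mathsf B)} .
\]
We multiply by $\sup_{\mathsf B}|u'|_1\,\|w'\|_{L^2(\mathsf B)}$ and sum over the cubes. By the Schwarz inequality and \eqref{g.4}, the two terms contribute $O(\varepsilon_1\bar EE)$ and $O(\varepsilon_1E^2)$. This proves \eqref{g.5}.

Integrating the energy identity now gives
\[
\sum_{n\le N}\sup_t\|\partial_t^nu'(t)\|_2^2+\bar E^2\lesssim\varepsilon^2+\varepsilon_1(E^2+\bar E^2).
\]
Finally, \eqref{e.4} and the equation show that
\[
E\lesssim\sum_{n\le N}\sup_t\|\partial_t^nu'(t)\|_2+E^2 .
\]
If $\varepsilon_1$ is small, we conclude that $E+\bar E\lesssim\varepsilon$. This is $(ii.)$, and the proof of Theorem \ref{main} is complete.

\end{document}
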